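\documentclass{amsart}
\usepackage{amssymb,booktabs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\bin{{\mathsf B}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Eff{\operatorname{Eff}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\SL{\operatorname{SL}}

\begin{document}

\title{Cox rings of Hilbert squares of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general Fano or Calabi--Yau complete intersection over $\cc$,
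of dimension at least two and Picard number one.
We prove that the Hilbert square $X^{[2]}$ is a Mori dream space and we describe
its Cox ring by means of joint invariants of binary forms.
When $X$ is a K3 surface of degree $4$, $6$ or $8$ we obtain a minimal generating
set for the Cox ring of the hyperk\"ahler fourfold $X^{[2]}$.
It has $39$, $37$ and $38$ elements respectively.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $Y$ be a smooth complex projective variety whose class group $\Cl(Y)$ is free
of finite rank. The sections of all line bundles on $Y$ form its Cox ring
\[
R(Y)=\bigoplus_{D\in\Cl(Y)}H^0(Y,\oo_Y(D)),
\]
and $Y$ is a Mori dream space if this algebra is finitely generated \cite{HK,ADHL}.
Finite generation holds for log Fano varieties by \cite{BCHM}. Outside this class
it often fails, and even when it is known the proof seldom exhibits generators.

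Generators and relations are available for many K3 surfaces \cite{AHL,O1}.
For symplectic varieties of higher dimension the existing computations concern
resolutions of affine quotient singularities, for instance the Hilbert scheme of
points of the affine plane \cite{DG,BCS}. The basic compact examples are the
Hilbert schemes of points of a K3 surface. Their nef and movable cones were
determined by Bayer and Macr\`i \cite{BM}, but as far as we know the generators of
the Cox ring have not been found for any projective hyperk\"ahler manifold of
dimension at least four and Picard number at least two.

In this paper we solve this problem for the Hilbert squares of all complete
intersection K3 surfaces of Picard number one. The method works in any dimension.
Let $X\subset\pp^N$ be a Fano or Calabi--Yau complete intersection of dimension $n$
and Picard number one, defined by forms $f_1,\dots,f_c$, whose variety of lines
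exceeds the expected dimension by at most one. A subscheme of length two of $X$ is
given by a parametrized line $u$ and a binary quadric $q$ such that
\[
f_i(u)=q\,r_i,\qquad i=1,\dots,c,
\]
for some binary forms $r_i$. We show that these equations define an affine complete
intersection $W$, and that $R(X^{[2]})$ is the ring of $\SL_2$-invariants of $W$
(Theorem \ref{main}). The one case which behaves differently is that of $n+1$
quadrics, where we prove that the Cox ring is a finite extension of the ring of
invariants. In particular $X^{[2]}$ is always a Mori dream space. This is not a
consequence of \cite{BCHM}: if $X$ is Calabi--Yau and $n\geq 3$, then $-K_{X^{[2]}}$
is not even pseudoeffective. We then find minimal generators in the case of K3
surfaces (Theorem \ref{k3} and Table \ref{table}). In degree $8$ exactly one
generator is not an invariant of $W$. Our results do not cover K3 surfaces of degree
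$2$ or at least $10$, nor complete intersections of general type.

Two ingredients have precedents. Adjoining quotients of sections in order to obtain
a complete intersection is used by Ottem \cite{O2} for hypersurfaces in products of
projective spaces. Koszul complexes and vanishing of cohomology are used in
\cite{O1,ACL} to exclude generators in given degrees. We apply the Koszul complex of
$W$ to local cohomology along the null cone, which we compute by the method of
Van den Bergh \cite{VdB}.

\section{Preliminaries}

All varieties are defined over $\cc$, and $\pp(V)$ is the space of lines of $V$.

\subsection{Cox rings}

Let $Y$ be a smooth projective variety and let $L_1,\dots,L_k$ be line bundles whose
classes are a basis of $\Cl(Y)$. Write $L^\times$ for the total space of a line
bundle $L$ minus the zero section. Then \cite[\S 1.6]{ADHL}
\begin{equation}\label{torsor}
R(Y)=H^0(L_1^\times\times_Y\dots\times_Y L_k^\times,\oo),
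\end{equation}
where the functions of degree $(a_1,\dots,a_k)$ on the fibers are the sections of
$\bigotimes L_i^{-a_i}$.

If $R$ is an algebra graded by a pointed cone, with $R_0=\cc$, we denote by $R_+$ the
ideal generated in non-zero degrees. Homogeneous elements form a \emph{minimal
generating set} exactly when they give a basis of $R_+/R_+^2$. We call the elements
of $R_+^2$ \emph{decomposable}.

\subsection{Hilbert squares}

Throughout the paper $X\subset\pp(V)=\pp^N$ is a smooth complete intersection of
dimension $n=N-c\geq 2$, defined by forms $f_1,\dots,f_c$ of degrees
$2\leq d_1\leq\dots\leq d_c$. We put $s=\sum(d_i-1)$, so that $K_X=\oo_X(s-n-1)$.
Let $F(X)$ be the variety of lines of $X$.

\begin{definition}
We say that $X$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $s\leq n+1$, that is $X$ is Fano or Calabi--Yau;
\item $\Pic(X)$ is generated by $\oo_X(1)$;
\item $F(X)$ is empty or has dimension at most $2n-1-s$.
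\end{enumerate}
\end{definition}

Condition (ii) is automatic for $n\geq 3$, and for $n=2$ it implies that $F(X)$ is
empty. For general $X$ the variety $F(X)$ is empty or of dimension $2n-2-s$
\cite{DM}, so that (iii) holds. In particular a complete intersection K3 surface of
Picard number one is admissible.

Let $B$ be the blow-up of $X\times X$ along the diagonal, $E$ the exceptional divisor
and $H_1,H_2$ the pull-backs of the hyperplane classes. The quotient by the
transposition is a double cover $\rho\colon B\to X^{[2]}$ ramified along $E$, and it
is the universal family of $X^{[2]}$. Let $H$ and $\delta$ be the usual classes on
$X^{[2]}$, with $\rho^*H=H_1+H_2$ and $\rho^*\delta=E$. The rank two bundle
$\oo(k)^{[2]}=\rho_*\oo_B(kH_1)$ has fiber $H^0(Z,\oo_Z(k))$ at $Z$ and determinant
$kH-\delta$. The ramification formula gives $K_{X^{[2]}}=(s-n-1)H+(n-2)\delta$.
We will mostly use the class
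\[
A:=H-\delta,
\]
which is the pull-back of the Pl\"ucker class by the morphism sending $Z$ to the line
it spans, and the linear form
\[
\psi\colon\Cl(X^{[2]})_\qq\to\qq,\qquad \psi(aA+b\delta)=a+b.
\]

\begin{lemma}\label{class}
If $X$ is admissible, then $A,\delta$ is a basis of $\Cl(X^{[2]})$.
\end{lemma}

\begin{proof}
If $\rho^*L$ is trivial, the transposition acts on a trivializing section by a sign.
The sign is $+1$, as one sees on $E$, hence $L$ is trivial. Thus $\rho^*$ embeds
$\Cl(X^{[2]})$ in the invariant part of $\Cl(B)$. Since $H^1(X,\oo_X)=0$, the group
$\Cl(B)$ has basis $H_1,H_2,E$, and its invariant part has basis
$\rho^*H,\rho^*\delta$.
\end{proof}

The next formula follows from the Riemann--Roch theorem of \cite{EGL} and
Kawamata--Viehweg vanishing.

\begin{proposition}\label{rr}
Let $X$ be a K3 surface and let $D=aH+b\delta$ be a nef class on $X^{[2]}$ whose
Beauville--Bogomolov square $(D,D)=a^2\deg X-2b^2$ is positive. Then
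\[
h^0(X^{[2]},D)=\binom{(D,D)/2+3}{2}.
\]
\end{proposition}

\subsection{Binary forms}

Let $U=\cc^2$ and $G=\SL(U)$. We denote by $\bin_d=\Sym^dU^*$ the space of binary
forms of degree $d$. It is the irreducible representation of highest weight $d$, and
it has an invariant pairing $(\ ,\ )_d$, unique up to a scalar. For $q,r\in\bin_2$ let
$J(q,r)\in\bin_2$ be the Jacobian. The following is classical \cite{GY}.

\begin{proposition}\label{classical}
The algebra of joint invariants of linear forms $\ell_1,\dots,\ell_m$ and of a quadric
$q$ is minimally generated by
\[
(\ell_a,\ell_b)_1\quad(a<b),\qquad (q,\ell_a\ell_b)_2\quad(a\leq b),\qquad (q,q)_2.
\]
If there is a second quadric $r$, a minimal generating set is obtained by adding
\[
(r,\ell_a\ell_b)_2,\quad (J(q,r),\ell_a\ell_b)_2\quad(a\leq b),\qquad
(q,r)_2,\qquad (r,r)_2.
\]
\end{proposition}

\begin{proof}
Identify $\bin_2$ with the traceless endomorphisms of $\bin_1$. By the first
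fundamental theorem the invariants are generated by the traces of the words $w$ in
$q,r$ and by the brackets $(\ell_a,w\ell_b)_1$. The endomorphisms $q^2$, $qr+rq$, $r^2$
are scalars, proportional to $(q,q)_2$, $(q,r)_2$, $(r,r)_2$. Over the ring generated
by these scalars every word is a combination of $1$ and of the traceless elements
$q$, $r$, $qr-rq$, the last being proportional to $J(q,r)$. This proves generation.

The listed invariants are non-zero and have distinct multidegrees. There are no
invariants of degree one, so those of degree two or three are indecomposable. The only
product with the multidegree of $(J(q,r),\ell_a\ell_b)_2$ is
$(q,r)_2(\ell_a,\ell_b)_1$, which is skew-symmetric in $a,b$ instead of symmetric.
\end{proof}

\section{Computing the Cox ring of a Hilbert square}

In this section $X$ is admissible.

\subsection{An affine complete intersection}

Consider the representation
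\[
M=\Hom(U,V)\oplus\bin_2\oplus\bigoplus_{i=1}^c\bin_{d_i-2}
\]
of $G$. We write its points as $(u,q,r_1,\dots,r_c)$, where $u=(u_0,\dots,u_N)$ is a
vector of linear forms. Let $W\subset M$ be the subscheme defined by the coefficients
of the binary forms
\[
\Phi_i:=f_i(u_0,\dots,u_N)-q\,r_i\in\bin_{d_i},\qquad i=1,\dots,c.
\]
We grade $\cc[M]$ by $\Cl(X^{[2]})_\qq$, giving to the coefficients of $u,q,r_i$ the
degrees
\begin{equation}\label{degrees}
\deg u=\tfrac12A,\qquad \deg q=\delta,\qquad \deg r_i=\tfrac{d_i}{2}A-\delta.
\end{equation}
Then $\Phi_i$ is homogeneous of degree $\frac{d_i}{2}A$. Let $W^\circ\subset W$ be the
open subscheme where $u$ is injective and $q\neq 0$.

\begin{lemma}\label{open}
The scheme $W^\circ$ is smooth and irreducible of dimension $2n+5$, and there is an
isomorphism of graded algebras $R(X^{[2]})\cong H^0(W^\circ,\oo)^G$.
\end{lemma}

\begin{proof}
Let $\mathcal S\subset V\otimes\oo$ be the dual of $\oo(1)^{[2]}$, so that
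$\pp(\mathcal S_Z)$ is the line spanned by $Z$. The equation of $Z$ in this line spans
the fiber of the line bundle
\[
\mathcal K=\ker\bigl(\Sym^2\mathcal S^*\to\oo(2)^{[2]}\bigr).
\]
The class of $\det\mathcal S$ is $-A$, and the class of $\mathcal K$ is
$3A-(2H-\delta)=A-\delta$. They form a basis of $\Cl(X^{[2]})$ by Lemma \ref{class}.

Over any base scheme, a fiberwise injective $u$ and a nowhere zero $q$ define a flat
family $Z=u(\{q=0\})$ of subschemes of length two of $\pp^N$. Multiplication by $q$
identifies $\bin_{d_i-2}$ with the subbundle of $\bin_{d_i}$ consisting of the forms
which vanish on $\{q=0\}$. Hence $Z$ lies in $X$ if and only if there are $r_i$ with
$\Phi_i=0$, and in this case the $r_i$ are unique. It follows that $W^\circ$ represents
the triples formed by a point $Z\in X^{[2]}$, an isomorphism
$u\colon U\to\mathcal S_Z$ and a generator $q\circ u^{-1}$ of $\mathcal K_Z$.
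This gives the first assertion, and shows that
\[
W^\circ\to(\det\mathcal S)^\times\times_{X^{[2]}}\mathcal K^\times,\qquad
(u,q,r)\mapsto(\wedge^2u,\ q\circ u^{-1}),
\]
is a principal $G$-bundle. The isomorphism now follows from \eqref{torsor}.

A function of degree $(a,b)$ on the fibers of the target has class
$aA+b(\delta-A)=(a-b)A+b\delta$. Its pull-back has degree $2(a-b)$ in $u$ and $b$ in
$q$, where $r_i=f_i(u)/q$ counts with degrees $d_i$ and $-1$. This agrees with
\eqref{degrees}.
\end{proof}

Let $\mathcal N\subset M$ be the set of points such that $u=p\otimes\ell$ and
$q=\lambda\ell^2$ for some $p\in V$, $\lambda\in\cc$ and non-zero $\ell\in\bin_1$.
It is closed, since $[\ell]$ varies in $\pp^1$, and it does not meet $W^\circ$.

\begin{lemma}\label{codim}
The scheme $W$ is a complete intersection in $M$ and $W^\circ$ is dense in it.
The set $W\setminus(W^\circ\cup\mathcal N)$ has codimension at least two in $W$.
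If $c\leq n$, the same holds for $W\setminus W^\circ$.
\end{lemma}

\begin{proof}
We have $\dim M=2(N+1)+3+s$ and there are $s+2c$ equations, so every component of $W$
has dimension at least $2n+5$. We divide $W\setminus W^\circ$ into four parts.
\begin{enumerate}[(a)]
\item $u$ is injective and $q=0$. Then $u$ parametrizes a line of $X$ and the $r_i$
are arbitrary. This part is empty or of dimension $\dim F(X)+4+s\leq 2n+3$.
\item $u=0$. Then $q=0$ or all the $r_i$ vanish, and the dimension is $\max(3,s)$.
\item $u=p\otimes\ell\neq0$ with $[p]\in X$. Again $q=0$ or all the $r_i$ vanish.
The dimension is $n+2+\max(3,s)\leq 2n+3$.
\item $u=p\otimes\ell\neq0$ with $[p]\notin X$. Then $q\,r_i=f_i(p)\ell^{d_i}$ is
non-zero for some $i$. Hence $q$ is a non-zero multiple of $\ell^2$ and all the $r_i$
are determined. This part lies in $\mathcal N$ and has dimension $N+3=n+c+3$.
\end{enumerate}
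Since $c\leq s\leq n+1$, all four parts have dimension less than $2n+5$, and the
statement follows from Lemma \ref{open}.
\end{proof}

From now on we write
\[
R:=R(X^{[2]}),\qquad R':=\cc[W]^G.
\]
Being a complete intersection, $W$ is Cohen--Macaulay. Thus a regular function on $W$
is determined by its restriction to $W^\circ$, and regular functions extend across
closed subsets of codimension two. By the two lemmas $R'$ is a subring of
$R=H^0(W\setminus\mathcal N,\oo)^G$. Since $W$ is affine and $G$ is reductive, we get
\begin{equation}\label{quotient}
R/R'\cong H^1_{\mathcal N}(M,\oo_W)^G.
\end{equation}

\subsection{The Koszul complex along the null cone}

In this subsection we assume that $c=n+1$. Then all the $d_i$ are equal to $2$ and
$\dim V=2c$. The $r_i$ are scalars of degree $A-\delta$, on which $\psi$ vanishes.
We put $\cc[r]=\cc[r_1,\dots,r_c]$ and we write
\[
M=M_0\times\cc^c,\qquad \mathcal N=\mathcal N_0\times\cc^c,
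\]
where $M_0=\Hom(U,V)\oplus\bin_2$.

\begin{lemma}\label{local}
For $j\leq 3c+1$ the group $H^j_{\mathcal N_0}(M_0,\oo)$ vanishes unless $j=2c+1$.
All irreducible summands of $H^{2c+1}_{\mathcal N_0}(M_0,\oo)$ have highest weight at
least $2c$. The summand $\bin_{2c}$ can only occur in the degrees
\[
-cA-(k+2)\delta,\qquad k\geq0,
\]
and it occurs at most once in each of them.
\end{lemma}

\begin{proof}
On $\pp^1=\pp(\bin_1)$ consider the subbundle
$\mathcal Z=(V\otimes\oo(-1))\oplus\oo(-2)$ of $M_0\otimes\oo$, whose fiber at $[\ell]$
consists of the pairs $(p\otimes\ell,\lambda\ell^2)$. Let $\mathcal Q$ be the quotient
bundle. A non-zero point of $\mathcal N_0$ determines $[\ell]$ algebraically, so
$\mathcal N^*:=\mathcal N_0\setminus\{0\}$ is isomorphic to the complement of the zero
section in $\mathcal Z$. It is smooth of codimension $2c+1$ in $M_0$, and its normal
bundle $\nu$ fits in an exact sequence
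\begin{equation}\label{normal}
0\to T_{\pp^1}\to\mathcal Q\to\nu\to0,
\end{equation}
where we omit pull-backs from the notation.

The bundle $\mathcal Q$ has an equivariant filtration whose quotients are
$V\otimes\oo(1)$, in degree $-\frac12A$, and $\oo$, $\oo(2)$, in degree $-\delta$.
The bundle $T_{\pp^1}=\oo(2)$ has degree zero. Therefore $\det\nu=\oo(2c)$, in degree
$-cA-2\delta$.

The origin has codimension $4c+3$ in $M_0$, so removing it does not change the groups
in the statement. Hence for $j\leq 3c+1$
\[
H^j_{\mathcal N_0}(M_0,\oo)=H^{j-2c-1}(\mathcal N^*,\mathcal H),
\]
where $\mathcal H$ is the only non-zero local cohomology sheaf of $\oo$ along
$\mathcal N^*$. The order of the pole gives an exhaustive increasing filtration of
$\mathcal H$ with quotients $\mathcal H_k=\det\nu\otimes\Sym^k\nu$, $k\geq0$.
From \eqref{normal} we obtain
\begin{equation}\label{sym}
0\to\oo(2c+2)\otimes\Sym^{k-1}\mathcal Q\to\oo(2c)\otimes\Sym^k\mathcal Q
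\to\mathcal H_k\to0.
\end{equation}

The zero section has codimension $2c+1$ in $\mathcal Z$. Thus, for a vector bundle
$\mathcal F$ on $\pp^1$,
\[
H^i(\mathcal N^*,\mathcal F)=
\bigoplus_{l\geq0}H^i(\pp^1,\mathcal F\otimes\Sym^l\mathcal Z^*)
\qquad\text{for } i\leq 2c-1.
\]
If $\mathcal F$ is one of the first two terms of \eqref{sym}, then
$\mathcal F\otimes\Sym^l\mathcal Z^*$ has an equivariant filtration by line bundles
$\oo(a)$ with $a\geq 2c$. These have no higher cohomology, and
$H^0(\oo(a))\cong\bin_a$. It follows that $H^i(\mathcal N^*,\mathcal H_k)=0$ for
$1\leq i\leq 2c-2$. Since $c\leq 2c-2$, this proves the vanishing.

It also follows that $H^0(\mathcal N^*,\mathcal H_k)$ is a quotient of
\[
\bigoplus_{l\geq0}
H^0(\pp^1,\oo(2c)\otimes\Sym^k\mathcal Q\otimes\Sym^l\mathcal Z^*).
\]
Here the value $a=2c$ occurs exactly once, namely for $l=0$ and for the $k$-th power of
the piece $\oo$ of $\mathcal Q$. Its degree is $-cA-2\delta-k\delta$.
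\end{proof}

\begin{proposition}\label{koszul}
The graded $\cc[r]$-module $R/R'$ is a subquotient of a free module
\[
\bigoplus_{k\geq0}\cc[r]\,t_k,\qquad \deg t_k=cA-(k+2)\delta.
\]
\end{proposition}

\begin{proof}
Let $\mathcal E\cong\bin_2^{\oplus c}$ be the space spanned by the coefficients of the
$\Phi_i$. It has dimension $3c$ and degree $A$. By Lemma \ref{codim} the Koszul complex
\[
0\to\oo_M\otimes\wedge^{3c}\mathcal E\to\dots\to\oo_M\otimes\mathcal E
\to\oo_M\to\oo_W\to0
\]
is exact. Hence $H^1_{\mathcal N}(M,\oo_W)$ has a filtration whose quotients are
subquotients of
\[
H^{i+1}_{\mathcal N}(M,\oo_M)\otimes\wedge^i\mathcal E=
\cc[r]\otimes H^{i+1}_{\mathcal N_0}(M_0,\oo)\otimes\wedge^i\mathcal E,
\qquad 0\leq i\leq 3c.
\]
By Lemma \ref{local} only $i=2c$ contributes. The weights of $\mathcal E$ are
$2,0,-2$, each with multiplicity $c$. So the largest weight of
$\wedge^{2c}\mathcal E$ is $2c$, and it has multiplicity one. Consequently the only
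invariants in $H^{2c+1}_{\mathcal N_0}(M_0,\oo)\otimes\wedge^{2c}\mathcal E$ come from
pairing a summand $\bin_{2c}$ of the first factor with the unique summand $\bin_{2c}$
of the second. There is at most one of them in each degree $-cA-(k+2)\delta+2cA$.
We conclude by \eqref{quotient}.
\end{proof}

\begin{lemma}\label{psi}
Every effective class $D$ on $X^{[2]}$ satisfies $\psi(D)\geq0$.
\end{lemma}

\begin{proof}
Choose a point $Z$ outside a given divisor of class $D$, such that the line $\Lambda$
spanned by $Z$ is not contained in $X$. After changing the basis $f_1,\dots,f_{n+1}$
we can assume that $\Lambda$ lies in $Y=\{f_1=\dots=f_n=0\}\subset\pp^{2n+1}$.
The lines of $Y$ are the zeros of a section of a bundle of rank $3n$ on a Grassmannian
of dimension $4n$. Thus every component of $F(Y)$ has dimension at least $n$, while
$\dim F(X)\leq n-2$. Cutting with general hypersurfaces through $\Lambda$ we find a
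complete irreducible curve $\Gamma\subset F(Y)\setminus F(X)$ which contains $\Lambda$.

The quadric $f_{n+1}$ cuts a subscheme of length two of $X$ on every line of $\Gamma$.
This embeds $\Gamma$ in $X^{[2]}$ as a curve through $Z$, on which $f_{n+1}$
trivializes the bundle $\mathcal K$ of the proof of Lemma \ref{open}. Hence
$\delta\cdot\Gamma=A\cdot\Gamma>0$ and $0\leq D\cdot\Gamma=\psi(D)\,A\cdot\Gamma$.
\end{proof}

\subsection{The main theorem}

We return to an arbitrary admissible $X$. A \emph{covariant of order $d$} is a
$G$-equivariant polynomial map $M\to\bin_d$.

\begin{theorem}\label{main}
Let $X$ be an admissible complete intersection of dimension $n$ and codimension $c$.
Then $X^{[2]}$ is a Mori dream space. More precisely:
\begin{enumerate}[\rm(i)]
\item if $c\leq n$, then $R(X^{[2]})=\cc[W]^G$;
\item if $c=n+1$, then $R(X^{[2]})$ is a finite extension of $\cc[W]^G$.
\end{enumerate}
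The algebra $\cc[W]^G$ is the quotient of the algebra $\cc[M]^G$ of joint invariants of
$u_0,\dots,u_N$, $q$, $r_1,\dots,r_c$ by the span of the invariants $(\Phi_i,C)_{d_i}$,
where $C$ is a covariant of order $d_i$.
\end{theorem}

\begin{proof}
If $c\leq n$, then $W\setminus W^\circ$ has codimension at least two in the
Cohen--Macaulay scheme $W$ by Lemma \ref{codim}. Thus (i) follows from
Lemma \ref{open}.

Let $c=n+1$. We have $\psi(\deg r_i)=0$ and $\psi(\deg t_k)=c-2-k$. By
Proposition \ref{koszul} and Lemma \ref{psi}, the module $R/R'$ is a subquotient of
$\bigoplus_{k=0}^{c-2}\cc[r]t_k$. So it is finitely generated over $\cc[r]$, and the
$r_i$ belong to $R'$. This gives (ii).

Taking invariants is exact, so $\cc[M]^G\to\cc[W]^G$ is surjective and its kernel is
the image of $\bigoplus_i(\cc[M]\otimes\bin_{d_i})^G$. This is the last assertion.
Finally $\cc[M]^G$ is finitely generated by Hilbert's theorem, hence so is $R$.
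\end{proof}

\begin{corollary}\label{eff}
If $X$ is an admissible hypersurface of degree $d\geq4$, then $\Eff(X^{[2]})$ is
generated by $\delta$ and $dH-(d+2)\delta$.
\end{corollary}

\begin{proof}
The second class is $2\deg r_1$, and the cone in the statement contains the three
degrees \eqref{degrees}. So it contains $\Eff(X^{[2]})$ by Theorem \ref{main}.
A general line meets $X$ in $d$ distinct points, hence the discriminants of $q$ and of
$r_1$ are non-zero elements of $R$. Their degrees span the two rays.
\end{proof}

\section{K3 surfaces of degree four, six and eight}

\subsection{Generators of $R(X^{[2]})$}

We first locate the relations of low degree.

\begin{lemma}\label{weight}
A non-zero homogeneous element $(\Phi_i,C)_{d_i}$ of $\cc[M]^G$ has degree $D$ with
$\psi(D)\geq d_i$.
\end{lemma}

\begin{proof}
By \eqref{degrees}, the coefficients of each of the forms $u_a,q,r_j$ have a degree on
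which $\psi$ equals half the order of the form. Hence the weights of $G$ on the
polynomials of degree $D'$ are at most $2\psi(D')$. This shows that
$\psi(\deg C)\geq d_i/2$. Moreover $\psi(\deg\Phi_i)=d_i/2$.
\end{proof}

\begin{theorem}\label{k3}
Let $X$ be a complete intersection K3 surface of Picard number one.
A minimal generating set of $R(X^{[2]})$ is given in Table \ref{table}.
It has $39$, $37$ or $38$ elements according as the degree of $X$ is $4$, $6$ or $8$.
\end{theorem}

\begin{proof}
Let $P=\cc[M]^G$. Proposition \ref{classical} gives a minimal generating set of $P$,
once we add those $r_i$ which are scalars. By Theorem \ref{main}, the space
$R'_+/(R'_+)^2$ is the quotient of $P_+/P_+^2$ by the images of the relations
$(\Phi_i,C)_{d_i}$.

\smallskip
\noindent\emph{Degree $4$.}
There are four linear forms and two quadrics $q,r_1$, so $P$ has $6+3\cdot10+3=39$
minimal generators. Their degrees satisfy $\psi\leq3$, while the relations satisfy
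$\psi\geq4$ by Lemma \ref{weight}. Thus all of them are needed to generate $R=R'$.

\smallskip
\noindent\emph{The ring $R'$ in degrees $6$ and $8$.}
In both cases $q$ is the only quadric and there are six linear forms. These are
$u_0,\dots,u_4,r_2$ in degree $6$ and $u_0,\dots,u_5$ in degree $8$. They give
$15+21+1=37$ generators of $P$, to which we must add one scalar in degree $6$ and three
scalars in degree $8$. All generators satisfy $\psi\leq2$.

By Lemma \ref{weight} we only need to consider the relations $(\Phi_i,C)_2$ with
$d_i=2$ and $\psi(\deg C)=1$. Such a $C$ is a combination of $q$ and of products
$\ell\ell'$ of two of the linear forms, with coefficients which are polynomials in the
scalars. The relation
\[
(\Phi_i,\ell\ell')_2=(f_i(u),\ell\ell')_2-r_i\,(q,\ell\ell')_2
\]
is decomposable, since its first term is an invariant of degree four of linear forms.
The relation
\[
(\Phi_i,q)_2=(q,f_i(u))_2-r_i\,(q,q)_2
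\]
is congruent modulo $P_+^2$ to $(q,f_i(u))_2$, which is a linear combination of the
generators $(q,u_au_b)_2$. These combinations are independent, because the $f_i$ are.
So each quadric $f_i$ eliminates exactly one generator, of degree $H$. We find
$38-1=37$ minimal generators of $R'$ in degree $6$ and $40-3=37$ in degree $8$.
In degree $6$ we have $R=R'$ and the proof is complete.

\smallskip
\noindent\emph{The ring $R$ in degree $8$.}
By Proposition \ref{koszul} and Lemma \ref{psi} the module $R/R'$ is concentrated in
the degrees where $\psi$ is $0$ or $1$.

A class with $\psi=0$ is a multiple of $A-\delta$. Since $X$ contains no lines,
$r_1,r_2,r_3$ have no common zero and define a morphism $\pi\colon X^{[2]}\to\pp^2$
with $\pi^*\oo(1)=A-\delta$. The fiber over $[r]$ is the variety of lines in the base
locus of the pencil $\{\sum a_if_i:\sum a_ir_i=0\}$. For general $[r]$ this base locus
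is a smooth intersection of two quadrics in $\pp^5$, and its lines form an abelian
surface \cite{Reid}. Hence $\pi_*\oo=\oo$ and
$H^0(X^{[2]},k(A-\delta))=\cc[r]_k$ for all $k$. So $R/R'$ vanishes when $\psi=0$.

It follows that $R/R'$ is a subquotient of $\cc[r]t_0$, where $t_0$ has degree
\[
D_0=3A-2\delta=3H-5\delta.
\]
The class $D_0=A+2(A-\delta)$ is nef and $(D_0,D_0)=22$, so $\dim R_{D_0}=91$ by
Proposition \ref{rr}. On the other hand $\psi(D_0)=1$, hence $R'_{D_0}$ is spanned by
the products $r_ir_j\,(u_a,u_b)_1$ and has dimension at most $6\cdot15=90$.
Thus $R/R'$ is non-zero in degree $D_0$. A graded subquotient of $\cc[r]t_0$ which is
non-zero in the degree of $t_0$ is a quotient of $\cc[r]t_0$. Therefore
$R=R'+\cc[r]\,t$ for any $t\in R_{D_0}\setminus R'_{D_0}$.

The coefficient of $A$ is $3$ in $D_0$, and it is $0$ or $1$ in the degrees of the
generators of $R'$. So $t$ can not appear in an expression for any of them, and we
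obtain $38$ minimal generators.
\end{proof}

\begin{remark}
The last part of the proof shows that the extension in Theorem \ref{main} (ii) can be
proper.
\end{remark}

\subsection{Some special cases}

\begin{example}[Quartic surfaces]
The equation $f_1(u)=q\,r_1$ is symmetric in $q$ and $r_1$. The exchange of the two
quadrics induces Beauville's involution of $X^{[2]}$, which sends $Z$ to the residual
intersection of its line with $X$. The generator $(q,q)_2$ defines the divisor of
non-reduced subschemes and $(r_1,r_1)_2$ defines its image.

The table can be compared with Proposition \ref{rr}. The coordinate ring of the
Grassmannian of lines of $\pp^3$ has dimensions $6$, $20$, $50$ in degrees $1,2,3$, and
\[
h^0(A)=6,\qquad h^0(2A)=21=20+1,\qquad h^0(3A)=66=50+6+10.
\]
The additional terms correspond to $(q,r_1)_2$, to its products with the Pl\"ucker
coordinates and to the ten generators $(J(q,r_1),u_au_b)_2$.
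\end{example}

\begin{example}[Cubic hypersurfaces]
A smooth cubic $X\subset\pp^N$ with $N\geq4$ is admissible, since $\dim F(X)=2n-4$.
Here $r_1$ is a linear form. The generators in Proposition \ref{classical} satisfy
$\psi\leq2$ and the relations satisfy $\psi\geq3$. Hence $R(X^{[2]})$ has exactly
$\binom{N+2}{2}+\binom{N+3}{2}+1=(N+2)^2+1$ minimal generators.
\end{example}

\begin{example}[Quintic threefolds]
Let $X\subset\pp^4$ be a smooth quintic with finitely many lines. Then
$K_{X^{[2]}}=\delta$, so there is no effective $\qq$-divisor $\Delta$ such that
$-(K_{X^{[2]}}+\Delta)$ is nef. Nevertheless $X^{[2]}$ is a Mori dream space. Its Cox
ring is the algebra of joint invariants of five linear forms, a quadric $q$ and a cubic
$r_1$ subject to $f_1(u)=q\,r_1$. By Corollary \ref{eff} its effective cone is
generated by $\delta$ and $5H-7\delta$.
\end{example}

\section{Tables}

Table \ref{table} lists the generators of Theorem \ref{k3}. The indices run over
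$0\leq a\leq b\leq N$, with $a<b$ for the brackets $(u_a,u_b)_1$. In the rows marked
with a star one takes a basis modulo the span of the elements $(q,f_i(u))_2$ with
$d_i=2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cllc}
\toprule
$(d_1,\dots,d_c)$ & Generators & Degree & Number\\
\midrule
$(4)$ & $(q,q)_2$ & $2\delta$ & $1$\\
 & $(q,u_au_b)_2$ & $H$ & $10$\\
 & $(u_a,u_b)_1$ & $H-\delta$ & $6$\\
 & $(q,r_1)_2$ & $2H-2\delta$ & $1$\\
 & $(J(q,r_1),u_au_b)_2$ & $3H-3\delta$ & $10$\\
 & $(r_1,u_au_b)_2$ & $3H-4\delta$ & $10$\\
 & $(r_1,r_1)_2$ & $4H-6\delta$ & $1$\\
\midrule
$(2,3)$ & $(q,q)_2$ & $2\delta$ & $1$\\
 & $(q,u_au_b)_2$ & $H$ & $14^*$\\
 & $(u_a,u_b)_1$ & $H-\delta$ & $10$\\
 & $(q,u_ar_2)_2$ & $2H-2\delta$ & $5$\\
 & $(q,r_2^2)_2$ & $3H-4\delta$ & $1$\\
 & $(u_a,r_2)_1$ & $2H-3\delta$ & $5$\\
 & $r_1$ & $H-2\delta$ & $1$\\
\midrule
$(2,2,2)$ & $(q,q)_2$ & $2\delta$ & $1$\\
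 & $(q,u_au_b)_2$ & $H$ & $18^*$\\
 & $(u_a,u_b)_1$ & $H-\delta$ & $15$\\
 & $t$ & $3H-5\delta$ & $1$\\
 & $r_1,r_2,r_3$ & $H-2\delta$ & $3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Minimal generators of $R(X^{[2]})$ for complete intersection K3 surfaces of
Picard number one.}
\label{table}
\end{table}

\end{document}
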